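\documentclass[aps, prb, twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\sinc}{sinc}
\begin{document}

\title{Exact parallel addressing of a spin array with a global microwave field and local exchange or Stark pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show how to apply an independently chosen single-qubit gate to every spin of an array at once, using one global microwave field of bounded amplitude. The addressing error is exactly zero for any number of spins. Either weak Stark shifts or exchange pulses alone suffice as the local control, and no frequency binning is needed. For a given frequency band the duration is independent of the array size, except that a randomly disordered chain with no Stark tuning incurs a logarithmic factor. We also prove a speed limit for all protocols using these controls, which the sequence meets up to a constant factor for arrays with well-spread frequencies.
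\end{abstract}

\maketitle

\section{Introduction}

An error-corrected quantum computer must apply different gates to a very large number of qubits at the same time. For electron spins in silicon, an attractive way to limit wiring and heating is to drive the whole array with one off-chip microwave field \cite{vahapoglu} and to select qubits with gate voltages \cite{kane,laucht}. Dressed-qubit protocols \cite{seedhouse} and shaped-pulse designs \cite{khromets} follow this route. The obstacle is disorder in the g-factors. The Larmor frequencies can have a standard deviation near 60 MHz, while the Stark effect moves each of them by only about $\pm5$ MHz \cite{cifuentes,fayyaz}.

Fayyaz and Kestner \cite{fayyaz} tuned the qubits to a grid of frequency bins and singled out one of them with a sequence of four rotations and four {\sc swap}s. Synchronization \cite{heinz} reduces the off-resonant rotations but does not remove them. The error therefore grows linearly with the number of qubits $N$, and the reported fidelity stays above 99\% up to $N=25$. Patom\"aki et al.~\cite{patomaki} combined Stark-induced $z$ rotations with an approximate global $X_{\pi/2}$, driven by one tone per bin. Additional tones reduce the interference in such a comb as a power of their number \cite{mitarai}. Jnane et al.~\cite{jnane} pointed out the difficulty of addressing arbitrary subsets of binned qubits. They instead averaged the g-factors by shuttling or strong exchange, which gives improvements of up to a factor of 100 but leaves a residual error at finite transfer rate. An earlier exchange-based scheme of Wu et al.~\cite{wu} is exact, but it requires inhomogeneous magnetic fields that can be switched and reversed, and it does not provide independent gates in parallel.

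Here we remove the addressing error altogether, on all qubits at once, with either one of the two local controls assumed in Ref.~\cite{fayyaz}. Let the Larmor frequencies lie within $\pm W$ of the carrier, let $\Omega$ and $J$ be the largest Rabi frequency and exchange, and let the Stark range be $\pm\delta/2$. We implement any $U_1\otimes\dots\otimes U_N$ exactly in a time
\begin{equation}\label{eq:main}
 T\le 24\,\tau+\frac{20}{\Omega}+\frac{14\sqrt{W\tau}}{\Omega},
\end{equation}
where
\begin{equation}\label{eq:tau}
 \tau=\begin{cases} 2\pi/\delta & \text{using Stark shifts only},\\
 24\pi/J+28\pi/\Delta & \text{using exchange only}.\end{cases}
\end{equation}
The second line assumes that neighboring frequencies differ by at least $\Delta$. For random frequencies this assumption can be dropped at the price of a factor $O(\log N)$ in $\tau$. Section~\ref{sec:model} constructs the sequence. Section~\ref{sec:performance} derives Eq.~\eqref{eq:main} and shows that all three of its terms, including the square root, are unavoidable.

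\section{Theoretical model}\label{sec:model}

Consider a chain of $N$ spins in the frame of the microwave carrier. With $\hbar=1$ and in the rotating wave approximation,
\begin{multline}\label{eq:H}
 H=\frac12\sum_{j=1}^N\left[(\omega_j+\epsilon_j)Z_j+u_xX_j+u_yY_j\right]\\
 +\sum_{j=1}^{N-1}J_j\,\mathbf S_j\cdot\mathbf S_{j+1}.
\end{multline}
The detunings $\omega_j\in[-W,W]$ are static and known. The global drive $u=u_x+iu_y$, the Stark shifts and the exchange couplings are piecewise continuous functions of time with
\begin{equation}\label{eq:limits}
 |u|\le\Omega,\qquad |\epsilon_j|\le\delta/2,\qquad 0\le J_j\le J .
\end{equation}
Throughout, ``exact'' refers to this Hamiltonian, and global phases are ignored. A $z$ rotation by the \emph{same} angle on all spins is free, since it is absorbed by shifting the phase of all later microwave pulses \cite{mckay}. Every other $z$ rotation is carried out physically and counted in the duration.

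Write $Z_\phi=e^{-i\phi Z/2}$ and $X_\beta=e^{-i\beta X/2}$. Any single-spin gate has the form $V=Z_aX_\beta Z_b$ with $0\le\beta\le\pi$. We call $\beta$ its \emph{tilt}; the spin-flip probability is $\sin^2(\beta/2)$. If $V'=Z_{a'}X_{\beta'}Z_{b'}$, the tilt $\beta''$ of $VZ_\phi V'$ obeys the spherical law of cosines,
\begin{equation}\label{eq:cos}
 \cos\beta''=\cos\beta\cos\beta'-\sin\beta\sin\beta'\cos(\phi+b+a').
\end{equation}
In particular, two copies of one pulse with an adjustable $z$ rotation between them can always be given zero tilt. If $\beta\le\pi/2$ they can be given any tilt in $[0,2\beta]$. Equation~\eqref{eq:cos} also lets us align successive pairs so that their tilts add. Thus a train of pairs whose pulses have tilts $\beta_1,\beta_2,\ldots\le\pi/2$, with adjustable $z$ rotations between all pulses, reaches every total tilt in the range
\begin{equation}\label{eq:range}
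 0\le\beta_{\rm tot}\le\min\Big(\pi,\,2\sum_i\beta_i\Big).
\end{equation}

The local ingredient of our sequences is a \emph{phase layer}, meaning the operation $\bigotimes_jZ_{\phi_j}$ with freely chosen angles, performed in a fixed time $\tau$ with the microwave off. Constant Stark shifts provide one in time $2\pi/\delta$, because $(\omega_j+\epsilon_j)\tau$ then ranges over a full period whatever the value of $\omega_j$ \cite{patomaki}. Section~\ref{sec:exchange} obtains one from exchange.

\subsection{Pulse sequence to address one spin}\label{sec:one}

We begin with the task of Ref.~\cite{fayyaz}, a gate $U$ on one target and the identity elsewhere. By Eq.~\eqref{eq:range} we may write $U=Z_\alpha X_{\pi/2}Z_\xi X_{\pi/2}Z_\zeta$. A square $\pi/2$ pulse resonant with the target acts on spin $j$ as a known gate $Z_{a_j}X_{\beta_j}Z_{b_j}$. Use the angles $(\alpha,\xi,\zeta)$ of $U$ for the target, and $(\alpha,\xi,\zeta)=(-\pi,\pi,0)$ for every other spin, in the following steps.
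\begin{enumerate}
 \item Apply a phase layer with angles $\zeta-b_j$.
 \item Apply the microwave pulse.
 \item Apply a phase layer with angles $\xi-a_j-b_j$.
 \item Repeat the same microwave waveform.
 \item Apply a phase layer with angles $\alpha-a_j$.
\end{enumerate}
Table~\ref{tab:seq} follows the evolution. Since $X_\beta Z_\pi X_\beta=Z_\pi$ for all $\beta$, every idle spin is restored, whatever its detuning and however strong the drive. The duration is
\begin{equation}\label{eq:one}
 T_{\rm one}=\pi/\Omega+3\tau .
\end{equation}

\begin{table}
\caption{Accumulated operation after each of the five steps. The spin index is suppressed.}
\label{tab:seq}
\begin{tabular}{|c||c|c|}
\hline
Step & Target & Idle spin\\ \hline
1 & $Z_{\zeta-b}$ & $Z_{-b}$\\
2 & $Z_aX_{\pi/2}Z_\zeta$ & $Z_aX_\beta$\\
3 & $Z_{\xi-b}X_{\pi/2}Z_\zeta$ & $Z_{\pi-b}X_\beta$\\
4 & $Z_aX_{\pi/2}Z_\xi X_{\pi/2}Z_\zeta$ & $Z_{a+\pi}$\\
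5 & $U$ & $I$\\ \hline
\end{tabular}
\end{table}

Compiling gates from fixed pulses and adjustable $z$ rotations is a standard device \cite{mckay,chen}, which has also been applied qubit by qubit to a shared drive \cite{jokar}. What remains is to produce phase layers without Stark tuning, and to reach the entire band quickly when $\Omega\ll W$.

\subsection{Phase layers from exchange pulses}\label{sec:exchange}

Let $\Delta_j=\omega_j-\omega_{j+1}$ with $|\Delta_j|\ge\Delta>0$. With the drive, the Stark shifts and the adjacent links off, the Hamiltonian of link $j$ is
\begin{equation}\label{eq:link}
 \frac{\Delta_j}{2}\tilde Z+\frac{J_j}{2}\tilde X+\frac{J_j}{4}ZZ+\frac{\omega_j+\omega_{j+1}}{4}(ZI+IZ).
\end{equation}
Here $\tilde Z=(ZI-IZ)/2$ and $\tilde X=(XX+YY)/2$ act as Pauli operators on the span of $|{\uparrow\downarrow}\rangle$ and $|{\downarrow\uparrow}\rangle$, and vanish on the other two states. The last two terms commute with the rest. The $ZZ$ term depends only on the area $\mathcal A=\int J_j\,dt$, and it is a global phase when $\mathcal A=4\pi$.

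As in Ref.~\cite{wu}, we let the two spin states trade places for an adjustable time. We need an exact version at finite $J$ with the gradient always on. Set
\begin{equation}
 k=\Big\lceil\sqrt{1+\Delta_j^2/J^2}\,\Big\rceil,\qquad 2\le k<2+|\Delta_j|/J .
\end{equation}
In the effective two-level system, a square pulse of height $J$ and area $\pi/k$ has a tilt given by
\begin{equation}
 \sin\frac\beta2=\frac{\pi}{2k}\sinc y,\qquad y=\frac{\pi}{2k}\sqrt{1+\frac{\Delta_j^2}{J^2}},
\end{equation}
where $\sinc y=\sin y/y$. Since $\pi/2k\le y\le\pi/2$, we have $2/k\le\beta\le\pi/k\le\pi/2$. A pause shorter than $D=2\pi/|\Delta_j|$ gives any $\tilde Z$ rotation, up to a sign that does not affect tilts. Because $2k\beta\ge4>\pi$, Eq.~\eqref{eq:range} shows that $2k$ pulses with suitable pauses form a gate $F\in SU(2)$ of tilt exactly $\pi$. Its area is exactly $2\pi$, and its duration is at most
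\begin{equation}
 2\pi/J+(2k-1)D\le 6\pi/J+6\pi/\Delta .
\end{equation}

Now apply $F$, wait for a time $d\in[0,D]$, apply $F$ again, and wait for $D-d$. The total area is $4\pi$. Using $F^2=-1$ and $F\tilde Z=-\tilde ZF$, the effective two-level evolution is
\begin{equation}
 -e^{-i\Delta_j(D-2d)\tilde Z/2}=e^{i\Delta_jd\tilde Z}.
\end{equation}
On the two spins this is the \emph{link gate}
\begin{equation}\label{eq:linkgate}
 Z_{\theta_j}\otimes Z_{-\theta_j},\qquad\theta_j=-\Delta_jd,
\end{equation}
accompanied only by known $z$ rotations that do not depend on $d$. The angle $\theta_j$ can take any value modulo $2\pi$. Padding with free precession gives all links the common duration $t_{\rm link}=12\pi/J+14\pi/\Delta$.

A link gate only moves phase from one spin to its neighbor, but this is enough. Apply link gates to all odd links at once, and then to all even links. Spin $j$ is rotated about $z$ by $\phi_j^0+\theta_j-\theta_{j-1}$, where $\phi^0_j$ is known and $\theta_0=\theta_N=0$. To realize the angles $\phi_j$, choose
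\begin{equation}\label{eq:partial}
 \theta_j=\sum_{i\le j}(\phi_i-\phi_i^0+\Phi),\qquad\Phi=\frac1N\sum_{i=1}^N(\phi_i^0-\phi_i).
\end{equation}
This is consistent with $\theta_N=0$. Every spin receives $\phi_j+\Phi$, and the common angle $\Phi$ is absorbed in the microwave phase. The partial sums may be of order $N$, but they matter only modulo $2\pi$, so two rounds suffice for a chain of any length. Hence $\tau=2t_{\rm link}$, as stated in Eq.~\eqref{eq:tau}.

\subsection{Addressing all spins at once}\label{sec:all}

To use Eq.~\eqref{eq:range} on every spin, we need pulses whose tilt is not too small anywhere in the band. The tilt need not be uniform, and the accompanying phases are irrelevant. We take the sign patterns of Golay, Rudin and Shapiro \cite{golay,rudin}, which are designed for a flat linear response, and bound their full nonlinear action on a spin.

Let $P_0=Q_0$ be a square pulse with $u=\Omega$ and duration
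\begin{equation}
 t_c=2/\sqrt{W^2+4\Omega^2}.
\end{equation}
Let $P_{n+1}$ be $P_n$ followed by $Q_n$, and let $Q_{n+1}$ be $P_n$ followed by $Q_n$ with the sign of $u$ reversed. We use $P=P_n$ and $Q=Q_n$, which have $M=2^n$ segments each, and we require
\begin{equation}\label{eq:x}
 x\equiv\sqrt M\,\Omega t_c\le1 .
\end{equation}

Fix a detuning $|\omega|\le W$. Denote the flip probabilities of $P_n$ and $Q_n$ by $p_n$ and $q_n$, and put $s_n=p_n+q_n$. Reversing $u$ conjugates a propagator by $Z_\pi$, so the last term of Eq.~\eqref{eq:cos} has opposite signs for $P_{n+1}$ and $Q_{n+1}$. Adding the two equations and using $\cos\beta=1-2p$ gives the exact recursion
\begin{equation}\label{eq:rec}
 s_{n+1}=2s_n-4p_nq_n .
\end{equation}
Since $0\le4p_nq_n\le s_n^2$, it follows that
\begin{equation}\label{eq:recbounds}
 s_{n+1}\le2s_n,\qquad 1-s_{n+1}\le(1-s_n)^2 .
\end{equation}
The Rabi formula gives the starting value
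\begin{equation}
 s_0=\tfrac12\Omega^2t_c^2\,\sinc^2\!\big(\tfrac12t_c\sqrt{\omega^2+\Omega^2}\big).
\end{equation}
The argument of the sinc is at most 1, so $\frac12x^2\sin^21\le Ms_0\le\frac12$. The first inequality in Eq.~\eqref{eq:recbounds} then keeps $s\le1/2$ at every level. The second gives
\begin{equation}
 s_n\ge1-e^{-Ms_0}\ge\tfrac34Ms_0\ge x^2/4 .
\end{equation}
Finally $\beta\ge2\sin(\beta/2)$ implies $\beta_P+\beta_Q\ge2\sqrt{s_n}$. At every frequency in the band we therefore have
\begin{equation}\label{eq:golay}
 \beta_P,\beta_Q\le\pi/2,\qquad\beta_P+\beta_Q\ge x .
\end{equation}

The full sequence consists of
\begin{equation}\label{eq:r}
 r=\lceil\pi/2x\rceil
\end{equation}
repetitions of the pulses $P,P,Q,Q$, with a phase layer before the first pulse and after each pulse. Since $2r(\beta_P+\beta_Q)\ge\pi$, Eq.~\eqref{eq:range} allows the inner layers to give each spin the tilt of its own gate $U_j$. The first and last layers supply the other two Euler angles. The result is exactly $\bigotimes_jU_j$. All angles follow spin by spin from Eq.~\eqref{eq:cos}, with no numerical optimization, and the same two waveforms serve for every choice of gates.

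\subsection{Nearly degenerate neighbors}\label{sec:weak}

A long random chain contains links with very small $|\Delta_j|$. They do not affect the Stark version, but they slow down the gate of Eq.~\eqref{eq:linkgate}. We bypass them by carrying the spin states to better links. This requires an exact {\sc swap} whose duration stays bounded as $\Delta_j\to0$.

By Eq.~\eqref{eq:link}, a sequence of effective tilt $\pi$ equals {\sc swap} times a diagonal matrix $\Lambda$ with $\Lambda_{\uparrow\downarrow}\Lambda_{\downarrow\uparrow}=-e^{i\mathcal A}\Lambda_{\uparrow\uparrow}\Lambda_{\downarrow\downarrow}$. It is therefore a {\sc swap} up to $z$ rotations precisely when $\mathcal A$ is an odd multiple of $\pi$. For $\Delta_j=0$ one pulse of area $\pi$ will do. Otherwise, label the spins so that $\Delta_j>0$, and put $\gamma=\arctan(\Delta_j/J)$. A pulse of height $J$ and area $\chi\cos\gamma$ gives
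\begin{equation}
 R(\chi)=e^{-i\chi(\cos\gamma\,\tilde X+\sin\gamma\,\tilde Z)/2},
\end{equation}
and a pause of length $\varphi/\Delta_j$ gives $\tilde Z_\varphi$.

For $\gamma<\pi/4$, take $\chi_1=3\pi/2-\arcsin(\tan^2\gamma)$ and $\psi=\arcsin(\tan\gamma)$. Then
\begin{equation}
 R(\chi_1)=-\frac1{\sqrt2}\begin{pmatrix}e^{i\psi}&i\\ i&e^{-i\psi}\end{pmatrix},
\end{equation}
so the three-piece sequence $R(\chi_1)\tilde Z_{2\psi}R(\chi_1)$, of the type used in Refs.~\cite{ramon,fayyaz}, has zero diagonal and tilt $\pi$. Its area is $3\pi-(2+3\pi/2)\gamma^2+O(\gamma^4)$, which leaves an unwanted conditional phase.

To correct the area, append $[R(\chi)\tilde Z_\varphi]^4$. This operator equals $-1$ whenever half the trace of $R(\chi)\tilde Z_\varphi$ is $\cos(3\pi/4)$, that is, when
\begin{equation}
 \cos\frac\chi2\cos\frac\varphi2-\sin\gamma\sin\frac\chi2\sin\frac\varphi2=-\frac1{\sqrt2}.
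\end{equation}
By the implicit function theorem there is an analytic solution near $\varphi=\gamma=0$. To second order it is $\chi=3\pi/2+\varphi^2/4-\gamma\varphi$. For $0\le\varphi\le8\gamma$ the area of all six pulses is thus
\begin{equation}
 \mathcal A=9\pi+\varphi^2-4\gamma\varphi-(2+9\pi/2)\gamma^2+O(\gamma^3).
\end{equation}
For sufficiently small $\gamma$, this is below $9\pi$ at $\varphi=0$ and above it at $\varphi=8\gamma$, so it equals $9\pi$ in between. The pulses take $9\pi/J$ and the pauses at most $(\pi+32)/J$. Hence there is a numerical constant $c_0>0$ such that every link with $|\Delta_j|\le c_0J$ has an exact {\sc swap}, up to known $z$ rotations, in time $64/J$.

Choose $\Delta\le c_0J$, and call a link weak if $|\Delta_j|<\Delta$ and strong otherwise. Cutting the strong links divides the chain into clusters. Suppose each has at most $L<N$ sites. In a cluster of $\ell$ sites, alternate rounds of {\sc swap}s on its odd and even links. Each state moves one site per round and rests for one round at an end, so in $2\ell$ rounds it visits both ends and returns home.

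Circulate the odd-numbered clusters in this way while the others stay still, and then the even-numbered ones. After every round, apply link gates to all strong links. Every state of a cluster then meets the end state of each adjacent cluster in some link gate, so the graph of such meetings connects all $N$ states. Choose a spanning tree, use one meeting for each of its edges, and set $\theta=0$ at all other meetings. On a tree edge, take $\theta$ from Eq.~\eqref{eq:partial} with the sum running over the states on one side of that edge. The schedule is fixed, so all other rotations can be included in $\phi_j^0$. This is a phase layer of duration at most $4L(64/J+2t_{\rm link})$.

Now let the $\omega_j$ be independent with probability density at most $\rho$, and choose $\Delta=\min(c_0J,1/4\rho)$. Given the frequencies to its left, a site forms a weak link with its left neighbor with probability at most $1/2$. A run of $L$ weak links thus occurs somewhere with probability at most $N2^{-L}$. For $N>L=\lceil\log_2(N/\eta)\rceil$, all but a fraction $\eta$ of arrays therefore admit exact phase layers with
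\begin{equation}\label{eq:log}
 \tau=O\big[(J^{-1}+\rho)\log(N/\eta)\big],
\end{equation}
using no Stark tuning at all.

\section{Sequence performance}\label{sec:performance}

\subsection{Total time}

The sequence of Sec.~\ref{sec:all} lasts
\begin{equation}\label{eq:T}
 T=4rMt_c+(4r+1)\tau .
\end{equation}
Let $M$ be the largest power of two with $x\le1$ and $Mt_c\le\max(\tau,t_c)$. Both conditions hold for $M=1$. Put $w=\sqrt{\tau/t_c}/\Omega$. From $4r\le2\pi/x+4\le(2\pi+4)/x$ we get
\begin{equation}
 4rMt_c\le(2\pi+4)\frac{\sqrt M}{\Omega}\le(2\pi+4)\Big(\frac1\Omega+w\Big).
\end{equation}
Doubling $M$ violates one of the two conditions, so either $x^2>1/2$ or $x^2>\Omega^2t_c\tau/2$. In both cases $\tau/x\le\sqrt2(\tau+w)$, and
\begin{equation}
 (4r+1)\tau\le5\tau+2\sqrt2\pi(\tau+w).
\end{equation}
Lastly, $1/t_c\le W/2+\Omega$ gives
\begin{equation}
 w\le\frac{\sqrt{W\tau/2}}{\Omega}+\frac12\Big(\tau+\frac1\Omega\Big).
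\end{equation}
Combining these three bounds yields coefficients below $23.5$, $19.9$ and $13.6$, which proves Eq.~\eqref{eq:main}.

\subsection{Speed limit for any protocol}

We now allow all controls in Eq.~\eqref{eq:limits} to act simultaneously, with any waveforms and any intermediate entanglement. This covers binning, dressing, {\sc swap} routing and exchange averaging. It does not cover shuttling, which lies outside Eq.~\eqref{eq:H}.

The first step is to show that a short pulse cannot flip spins at many different frequencies. Let $V_j$ be the propagator of spin $j$ under $\omega_j$ and $u$ alone, over an interval of length $t$, and let $p_j$ be its flip probability. Suppose no half-open frequency interval of length $\lambda$ contains more than $m$ of the $\omega_j$. We claim that
\begin{equation}\label{eq:sieve}
 \sum_jp_j\le\frac m4\Big(t+\frac{2\pi}\lambda\Big)\Omega^2t .
\end{equation}

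To prove it, use the hard-pulse representation familiar from magnetic resonance \cite{pauly}. Divide the interval into $n$ steps of length $h=t/n$. Replace each step by a rotation about an equatorial axis through an angle $\alpha_l\le\Omega h$, followed by $Z_{\omega h}$. This product converges to the propagator as $n\to\infty$. Up to a phase, $Z_{\omega h}=\mathrm{diag}(1,z)$ with $z=e^{i\omega h}$, so $|{\uparrow}\rangle$ is mapped to $A(z)|{\uparrow}\rangle+B(z)|{\downarrow}\rangle$. Here $A$ is a polynomial with $A(0)=\prod_l\cos(\alpha_l/2)$, and $B=\sum_{l=1}^nB_lz^l$. Averaging $|A|^2+|B|^2=1$ over the unit circle gives
\begin{equation}\label{eq:parseval}
 \sum_l|B_l|^2\le1-|A(0)|^2\le\sum_l\sin^2\frac{\alpha_l}2\le\frac{n\Omega^2h^2}4 ,
\end{equation}
a weak form of the nonlinear Plancherel relation \cite{alexis}.

The large sieve inequality \cite{sieve} states that for points $y_i$ separated by at least $d$ modulo 1,
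\begin{equation}
 \sum_i\Big|\sum_{l=1}^nB_le^{2\pi ily_i}\Big|^2\le\Big(n+\frac1d\Big)\sum_l|B_l|^2 .
\end{equation}
Sort the $\omega_j$ and take every $m$th one. This splits them into $m$ sets, each with spacing at least $\lambda$. For small $h$ the inequality applies to each set with $y=\omega h/2\pi$ and $d=\lambda h/2\pi$. Inserting Eq.~\eqref{eq:parseval}, summing over the sets and letting $n\to\infty$ proves Eq.~\eqref{eq:sieve}.

Next we restore the Stark and exchange terms, whose sum we call $H_1$. It commutes with $\sum_jZ_j$. Since $\mathbf S_j\cdot\mathbf S_{j+1}=\text{\sc swap}/2-1/4$ and each spin has at most two links, any real vector $\mathbf v$ satisfies
\begin{equation}\label{eq:kappa}
 \big\|[H_1,\mathbf v\cdot\boldsymbol\sigma_j]\big\|\le\kappa|\mathbf v|,\qquad\kappa=\delta/2+2J .
\end{equation}
Let $\nu$ be the largest fraction of the $\omega_j$ in a half-open interval of length $2\pi\kappa$. On a time window $[t_0,t_1]$ of length at most $1/\kappa$, define
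\begin{equation}
 O_j(t)=V_j(t_1,t)^\dagger Z_jV_j(t_1,t)=Z_j+\mathbf v_j(t)\cdot\boldsymbol\sigma_j .
\end{equation}
Then $|\mathbf v_j|=2\sqrt{p_j}$. Equation~\eqref{eq:sieve} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:v}
 \sum_j|\mathbf v_j(t)|\le N\sqrt{2\nu}\,\Omega/\kappa
\end{equation}
throughout the window. In the true many-body state,
\begin{equation}\label{eq:dO}
 \frac{d}{dt}\langle O_j\rangle=i\langle[H_1,O_j]\rangle .
\end{equation}
When this is summed over $j$ the terms $Z_j$ drop out of the commutator, so $\sum_j\langle O_j\rangle$ changes at a rate of at most $\kappa\sum_j|\mathbf v_j|$. This sum equals the magnetization $\sum_j\langle Z_j\rangle$ at $t_1$, and differs from it by at most $\sum_j|\mathbf v_j|$ at $t_0$. The magnetization thus changes by at most $2N\sqrt{2\nu}\,\Omega/\kappa$ per window.

A protocol of duration $T$ is covered by at most $\kappa T+1$ windows. If it takes $|{\uparrow\cdots\uparrow}\rangle$ to a state in which an average fraction $f$ of the spins is flipped, then
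\begin{equation}\label{eq:lower}
 T\ge\frac{f}{\Omega\sqrt{2\nu}}-\frac1\kappa .
\end{equation}
This holds for every finite array, and for approximate gates as well as exact ones.

Let $T_*$ be the least time within which every product of single-qubit gates can be performed. Three elementary bounds complete the picture, all starting from $|{\uparrow\cdots\uparrow}\rangle$.
\begin{enumerate}
 \item The mean magnetization per spin obeys $|\dot m_z|\le\Omega\sqrt{1-m_z^2}$. Flipping all spins thus requires $T_*\ge\pi/\Omega$.
 \item If $N\ge1+W/\kappa$, two spins differ in frequency by at most $2\kappa$. Apply Eqs.~\eqref{eq:kappa} and \eqref{eq:dO} over the whole protocol. Each final $\langle Z_j\rangle$ is within $\kappa T$ of its value without $H_1$, and for these two spins those values differ by at most $2\kappa T$. Flipping only one of them requires $T_*\ge1/2\kappa$.
 \item The average of $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$ over all pairs commutes with the drive and the exchange. The $Z$ terms change it at a rate of at most $2(2W+\delta)$. Flipping $\lfloor N/2\rfloor$ spins takes it from 1 to a nonpositive value, so $T_*\ge1/(4W+2\delta)$.
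\end{enumerate}

Define the effective tunability $K=\delta+\min(J,W)$, and fix positive constants $c$ and $C$. We call an array \emph{well spread} if (i) $N\ge1+W/\kappa$, (ii) $\nu\le C\kappa/W$, and (iii) either $\delta$ or the smallest $|\Delta_j|$ is at least $c\min(J,W)$. For such arrays,
\begin{equation}\label{eq:theta}
 T_*=\Theta\!\left(\frac1K+\frac1\Omega+\frac1\Omega\sqrt{\frac WK}\,\right),
\end{equation}
with constants depending only on $c$ and $C$.

Indeed, condition (iii) and Eq.~\eqref{eq:tau} give $\tau=O(1/K)$, so Eq.~\eqref{eq:main} is the upper bound. If $J\le W$, then $K/2\le\kappa\le2K$, and bounds 1 and 2 supply the first two terms. Bound 2 and Eq.~\eqref{eq:lower} with $f=1$ give $3T_*\ge\sqrt{W/2C\kappa}/\Omega$, which is the third. If $J>W$, the third term is at most the second, and bounds 1 and 3 suffice.

Well-spread arrays exist for all parameter values with $K>0$. For example, take a sufficiently large even number of equally spaced frequencies across the band. Place the lower half on the odd sites and the upper half on the even sites, each in increasing order. Then $c=2/3$ and $C=\pi+1$ will do.

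\subsection{Representative parameters}

Reference~\cite{fayyaz} takes a Gaussian distribution of width $\sigma=6\delta$ and a drive $\Omega=\delta/16$. In units of $\tau_S=2\pi/\delta$, its sequence for one gate lasts $16\tau_S$ plus four {\sc swap}s. (The $\sim10\,\mu$s quoted there corresponds to $\delta=10\,\mu\mathrm{s}^{-1}$. Ratios do not depend on this convention.) At the same drive, Eq.~\eqref{eq:one} gives $11\tau_S$ with no addressing error.

For a full layer of gates take $W=5\sigma$, which covers all but about $6\times10^{-7}$ of the distribution. Then $M=64$, $r=48$, and Eq.~\eqref{eq:T} gives $T\approx323\tau_S$. All qubits are thus addressed in the time that about twenty gates take in succession in Ref.~\cite{fayyaz}. Covering the extreme tails of a larger Gaussian array requires only $W=O(\sigma\sqrt{\log N})$.

Moreover, crosstalk no longer restricts the drive. With $\Omega=\delta/2$ we have $T_{\rm one}=4\tau_S$, while $M=64$ and $r=6$ give $T\approx41\tau_S$. For $\delta/2\pi=10$ MHz, these are $0.4\,\mu$s for one gate and $4.1\,\mu$s for independent gates on the whole array, with $t_c\approx1.1$ ns. With exchange alone and $J/2\pi=\Delta/2\pi=50$ MHz, a phase layer takes $0.52\,\mu$s.

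The constants have not been optimized, and Eq.~\eqref{eq:theta} is a statement about scaling. At these parameters Eq.~\eqref{eq:lower} is still weaker than $\pi/\Omega$, and it takes over only at larger $W/\kappa$.

As in Ref.~\cite{fayyaz}, we have left out noise and miscalibration. In the Stark version the spins evolve independently. An error $\mathbf e_j(t)\cdot\boldsymbol\sigma_j/2$ in the Hamiltonian then rotates spin $j$ away from its intended gate by at most $\int|\mathbf e_j|dt$, which costs an infidelity of at most $(\frac12\int|\mathbf e_j|dt)^2$ on that spin, regardless of $N$. Idle spins do need calibrated local pulses, however. The exchange version pulses every link, so it exposes all spins to exchange noise.

\section{Conclusion}

A global microwave field and either local exchange or weak Stark tuning are enough to perform arbitrary single-qubit gates on an entire spin array in parallel, with no addressing error. The duration does not grow with the number of qubits at fixed bandwidth, apart from a logarithmic factor for random chains with no Stark tuning. For well-spread arrays it is optimal up to a constant, and the cost of frequency disorder is the square root of the ratio of the spread to the effective tunability. We have not determined the sharp constants, or whether the logarithm in Eq.~\eqref{eq:log} is necessary. The angles of the inner phase layers are generally not unique, and that freedom may be useful for suppressing noise.

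\end{document}
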